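\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
  \begin{center}\textsc{\thesection. #1}\end{center}}
\newcommand{\cf}[2]{\frac{\hfill #1\hfill|}{|\hfill\,#2\,\hfill}}
\newcommand{\bull}{\hfill\rule{.8ex}{.8ex}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf A short proof of the reversing characterization\\[2pt]
of the generalized Hermite polynomials}

\bigskip

\textsc{Abstract}
\end{center}

Dette characterized the generalized Hermite polynomials by a ``reversing
property'': their recurrence coefficients, read backwards, define discrete
measures which are uniform except possibly at one fixed point. We give a short
proof of this theorem in which the exceptional mass may depend arbitrarily on
the degree. Existence is one integration by parts. For uniqueness we check
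symmetry and then read off the moments from the relations
$P_{2m}'=2mP_{2m-1}$, which contain no unknown parameter. The method also
applies to the generalized ultraspherical polynomials and to their sieved
version of the first kind.

\sect{Introduction}

For $\gamma>-1$ let $\xi_\gamma$ be the probability measure with density
proportional to $|x|^\gamma\exp(-x^2)$. Its orthogonal polynomials are the
generalized Hermite polynomials (see Chihara [4]). Extending work of Dette and
Studden [6] on the classical polynomials, Dette [5, Theorem 2.1] showed that
$\xi_\gamma$ can be recognized from the measures obtained by terminating and
reversing its continued fraction. The existence part of his proof rests on the
explicit recurrence coefficients and a differentiation formula from [4]. For
uniqueness he derives four families of equations for the recurrence
coefficients, two of them quoted from [6], and solves these by induction. In
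that calculation the relative size of the exceptional mass is taken to be the
same in all degrees, although the theorem does not assume this.

The closest later results known to us concern the Dunkl operator. Ghressi and
Kh\'eriji [9] showed that the generalized Hermite polynomials are its only
orthogonal Appell sequence. Ben Cheikh and Gaied [2] found all symmetric
Dunkl-classical polynomials from a differential-difference equation, and
Douak [7] obtained them from a nonlinear system for the recurrence
coefficients. In these results one operator acts in all degrees, which again
amounts to fixing the relative size of the exceptional mass in advance.

We use two known ideas. Conditions on reversed measures can be expressed as
differentiation formulas (see [5], [6] and Vinet and Zhedanov [13]; for
characterizations by such formulas see Al-Salam and Chihara [1]). Further,
integrating a differentiation formula yields a Pearson equation for the
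measure, as is customary in Maroni's theory [11] of semiclassical polynomials.
The simplification comes from the observation that, once symmetry is known, it
is enough to multiply the formulas of {\it even} degree by $x$ and integrate.
The exceptional masses do not occur in these formulas. Hence they never have
to be compared with one another, and no system for the numerators of the
continued fraction has to be set up or solved. No explicit formula for the
generalized Hermite polynomials is needed in either direction.

Section 2 contains the complete proof. The other two sections are
supplements. Section 3 treats the companion results [5, Theorems 2.2 and 2.3]
for symmetric measures, where a constant relative mass turns out to be a
necessary hypothesis, and Section 4 treats the sieved polynomials of the first
kind [5, Theorem 3.1]. The polynomials of the second kind and the asymptotic
results of [5] are not discussed.

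\sect{Generalized Hermite polynomials}

Throughout, $\mu$ is a probability measure on the real line with infinite
support and finite moments $c_j=\int x^j\,d\mu$. Its monic orthogonal
polynomials satisfy $P_{-1}=0$, $P_0=1$ and
\begin{equation}\label{rec}
P_n=(x-b_n)P_{n-1}-a_{n-1}P_{n-2},\qquad
a_n=\frac{\int P_n^2\,d\mu}{\int P_{n-1}^2\,d\mu}>0\qquad(n\ge1),
\end{equation}
and the zeros of consecutive polynomials are real, simple and strictly
interlacing [4, Chapter I]. The reversed measure $\mu_n^R$ is defined by
\begin{equation}\label{rev}
\int\frac{d\mu_n^R(x)}{z-x}
=\cf{1}{z-b_{n+1}}-\cf{a_n}{z-b_n}-\dots-\cf{a_1}{z-b_1}
=\frac{P_n(z)}{P_{n+1}(z)},
\end{equation}
where the second equality is an iteration of (\ref{rec}). It is a probability
measure whose support consists of the $n+1$ zeros of $P_{n+1}$. The reversing
property asks for a point $x_0$ such that for all $m\ge1$
\begin{equation}\label{prop}
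\left\{\begin{array}{l}
\mu_{2m-1}^R\text{ is uniform on its $2m$ support points,}\\[3pt]
\mu_{2m}^R\text{ has an atom at $x_0$, and its other $2m$ atoms have equal
masses.}
\end{array}\right.
\end{equation}
Nothing is assumed about the size of the atom at $x_0$.

\medskip

{\bf Theorem 2.1} (Dette [5]).~~{\it The measure $\mu$ satisfies (\ref{prop})
for all $m\ge1$ if and only if it is the image of some $\xi_\gamma$,
$\gamma>-1$, under a map $x\mapsto\lambda x+x_0$, $\lambda>0$. Thus, up to a
linear transformation, the generalized Hermite polynomials are the only
orthogonal polynomials with this property. For $\mu=\xi_\gamma$ the mass of
$\mu_{2m}^R$ at $0$ is $\gamma+1$ times its mass at any other support point.}

\medskip

{\bf Proof.}~~An affine change of variable acts on $\mu$ and on $\mu_n^R$ in
the same way, so we take $x_0=0$. The function $P_n'/P_n$ is the Stieltjes
transform of unit masses at the zeros of $P_n$. By (\ref{rev}), property
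(\ref{prop}) therefore says precisely that $P_3(0)=P_5(0)=\dots=0$ and
\begin{equation}\label{diff}
P_n'+\gamma_n\frac{P_n}{x}=(n+\gamma_n)P_{n-1}\qquad(n\ge2).
\end{equation}
Here $\gamma_n=0$ for even $n$, while for odd $n$ the number $1+\gamma_n>0$ is
the ratio of the mass of $\mu_{n-1}^R$ at $0$ to each of its other masses.

{\it Existence.} Let $\mu=\xi_\gamma$, $w=|x|^\gamma e^{-x^2}$, and put
$\gamma_n=\gamma$ for odd $n$. Since $P_n$ has the parity of $n$, it vanishes
at $0$ for odd $n$, and the left side of (\ref{diff}) is a polynomial with the
parity and the leading term of the right side. It remains to show that it is
orthogonal to $x^j$ for $j=n-3,n-5,\ldots\ge0$. For these $j$ the polynomial
$x^jP_n$ is odd, so $x^jP_nw$ tends to zero at $0$ and at $\pm\infty$.
Integrating its derivative gives
$$
\int x^j\Bigl(P_n'+(j+\gamma)\frac{P_n}{x}\Bigr)w\,dx
=2\int x^{j+1}P_n\,w\,dx=0 .
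$$
If $j=0$, then $n$ is odd and this is the claim. If $j\ge1$, then
$\int x^{j-1}P_nw\,dx=0$, so $j+\gamma$ may be replaced by $\gamma_n$. This
proves (\ref{diff}), and with it the last assertion of the theorem.

{\it Uniqueness.} Let $\mu$ satisfy (\ref{prop}). Since
$P_n=x^n-(b_1+\dots+b_n)x^{n-1}+\cdots$, the coefficient of $x^{n-2}$ in
(\ref{diff}) gives
$$
(n-1+\gamma_n)\,b_n=b_1+\dots+b_{n-1}\qquad(n\ge2),
$$
so every $b_n$ is a positive multiple of $b_1$. But $P_3(0)=P_5(0)=0\ne P_4(0)$
forces $b_5=0$ in (\ref{rec}). Hence all $b_n$ vanish, $P_n$ has the parity of
$n$, and the odd moments of $\mu$ are zero. In particular $P_1=x$ and
$P_2=x^2-a_1$.

Rescale so that $a_2=1$, that is, $\int P_1^2\,d\mu=\int P_2^2\,d\mu$. For even
$n\ge0$ we have $P_n'=nP_{n-1}$, and therefore
$$
\int xP_n'\,d\mu=n\int P_1P_{n-1}\,d\mu=2\int P_2P_n\,d\mu ,
$$
because the last two expressions agree for $n=2$ and vanish otherwise. By
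linearity,
$$
\int xf'\,d\mu=2\int(x^2-a_1)f\,d\mu\qquad\text{for every even polynomial }f.
$$
The choice $f=x^{2j}$ gives $c_{2j+2}=(j+a_1)c_{2j}$, so
$c_{2j}=\Gamma(j+a_1)/\Gamma(a_1)$. These are the moments of $\xi_\gamma$ with
$\gamma=2a_1-1>-1$, and the two measures have the same orthogonal polynomials.
Finally $\mu=\xi_\gamma$, since a probability measure which integrates
$e^{|x|}$ is determined by its moments [3, Theorem 30.1].\bull

\medskip

{\bf Remark 2.2.}~~In the uniqueness part the second line of (\ref{prop})
served only to prove symmetry. Among symmetric measures, the uniformity of
$\mu_1^R,\mu_3^R,\mu_5^R,\ldots$ alone thus characterizes the measures
$\xi_\gamma$ up to scale.

\sect{Symmetric measures and the weight function
$|x|^\gamma(1-x^2)^{\alpha-1/2}$}

We now assume that $\mu$ is symmetric and impose a condition on $\mu_{2m}^R$
only. Two cases can be handled together. {\it On the line} we keep the
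definition (\ref{rev}) and put $\sigma=1$, $Q_n=P_n$.

{\it On the interval} $[-1,1]$ we put $\sigma=1-x^2$ and use a different
reversal, as in [5]. The symmetric probability measures on $[-1,1]$ with
infinite support correspond bijectively to the sequences $p_2,p_4,\ldots$ in
$(0,1)$ through $a_n=q_{2n-2}p_{2n}$, where $q_{2n}=1-p_{2n}$ and $p_0=0$ (see
Wall [14]). In this case $\mu_n^R$ is defined by reversing
$p_2,\ldots,p_{2n}$:
\begin{equation}\label{rev2}
\int\frac{d\mu_n^R(x)}{z-x}
=\cf{1}{z}-\cf{p_{2n}}{z}-\cf{q_{2n}p_{2n-2}}{z}-\dots-\cf{q_4p_2}{z}.
\end{equation}
To evaluate this fraction, start from $P_0=1$, $Q_{-1}=0$ and define for
$n\ge0$
\begin{equation}\label{sys}
P_{n+1}=q_{2n}xP_n-p_{2n}\sigma Q_{n-1},\qquad
Q_n=q_{2n}P_n+p_{2n}xQ_{n-1}.
\end{equation}
This is a real form of Szeg\H{o}'s recursion [12, Chapter XI]. Elimination
gives
\begin{equation}\label{elim}
P_{n+1}=xQ_n-p_{2n}Q_{n-1},\qquad \sigma Q_n=q_{2n}P_n-xP_{n+1}.
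\end{equation}
Inserting these identities, with $n-1$ in place of $n$, into (\ref{sys}) we
find
$$
P_{n+1}=xP_n-q_{2n-2}p_{2n}P_{n-1},\qquad
Q_n=xQ_{n-1}-q_{2n}p_{2n-2}Q_{n-2}\qquad(n\ge1).
$$
The first recurrence shows that the $P_n$ are indeed the monic orthogonal
polynomials of $\mu$. The second, together with the first identity in
(\ref{elim}), shows that (\ref{rev2}) equals $Q_n/P_{n+1}$. By the second
identity in (\ref{elim}), $\sigma Q_n$ is orthogonal to all polynomials of
degree less than $n$.

In both cases, then, $\mu_n^R$ has the Stieltjes transform $Q_n/P_{n+1}$,
where the $Q_n$ are the monic orthogonal polynomials of $\sigma\,d\mu$.

\medskip

{\bf Theorem 3.1.}~~{\it Let $\gamma>-1$. A symmetric measure $\mu$ satisfies,
for all $m\ge1$,
\begin{equation}\label{prop2}
\left\{\begin{array}{l}
\text{the $2m$ nonzero atoms of $\mu_{2m}^R$ have a common mass,}\\[3pt]
\text{the atom at $0$ has $\gamma+1$ times this mass,}
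\end{array}\right.
\end{equation}
if and only if, for some $\beta>0$, it has a density proportional to
$w=|x|^\gamma e^{-\beta x^2/2}$ (on the line) or to
$w=|x|^\gamma(1-x^2)^{\alpha-1/2}$ with $2\alpha+1=\beta$ (on the interval).}

\medskip

{\bf Proof.}~~We show that both statements are equivalent to the existence of
a $\beta>0$ with
\begin{equation}\label{pearson}
\int\Bigl(f'+\gamma\frac fx\Bigr)\sigma\,d\mu=\beta\int xf\,d\mu
\qquad\text{for every odd polynomial }f.
\end{equation}
Both weights satisfy $(\sigma w)'=(\gamma\sigma/x-\beta x)w$, so integration of
$(f\sigma w)'$ proves (\ref{pearson}) for them. Conversely, (\ref{pearson})
with $f=x^{2j+1}$ determines $c_{2j+2}$ from $c_{2j}$. Hence it forces $\mu$ to
have the moments of the normalized measure $w\,dx$, and so to coincide with
it.

As in Section 2, property (\ref{prop2}) means that
\begin{equation}\label{diff2}
P_n'+\gamma\frac{P_n}{x}=(n+\gamma)Q_{n-1}\qquad(n=3,5,\ldots).
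\end{equation}
If this holds, both sides of (\ref{pearson}) vanish for $f=P_3,P_5,\ldots$, and
the remaining basis element $f=x$ defines $\beta>0$. If (\ref{pearson}) holds,
take $f=x^jP_n$ with $n$ odd and $j\le n-3$ even. Then
$$
\int x^j\Bigl(P_n'+\gamma\frac{P_n}{x}\Bigr)\sigma\,d\mu
=\int\bigl(\beta x^{j+1}-\sigma\,(x^j)'\bigr)P_n\,d\mu=0,
$$
and (\ref{diff2}) follows by parity and comparison of leading terms.\bull

\medskip

{\bf Remark 3.2.}~~The characterizing property in [5, Theorems 2.2 and 2.3] is
stated as the first line of (\ref{prop2}) only, while the argument given there
uses one $\gamma$ for all $m$. In contrast to Theorem 2.1, this assumption
cannot be omitted. Let $\xi$ be one of the measures in Theorem 3.1 and let
$\mu=(\xi+\delta_0)/2$. The two measures have the same orthogonal polynomials
of odd degree. By (\ref{rec}) and (\ref{elim}), the reversed mass
$Q_{2m}(z)/P_{2m+1}'(z)$ at a zero $z\ne0$ of $P_{2m+1}$ equals
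$$
\frac{P_{2m-1}(z)}{z\,\sigma(z)P_{2m+1}'(z)}
$$
up to a factor independent of $z$. Thus $\mu$ inherits the first line of
(\ref{prop2}) from $\xi$, although it has no density.

\sect{Generalized sieved ultraspherical polynomials}

Fix $k\ge2$, and let $T_k$ and $U_{k-1}$ be the Chebyshev polynomials. The
sieved random walk polynomials of the first kind belong to those symmetric
measures $\mu$ on $[-1,1]$ for which $p_{2j}=1/2$ whenever $k\nmid j$. Such a
measure is described by the measure $\mu^*$ with parameters
$p_{2j}^*=p_{2jk}$. The generalized sieved ultraspherical polynomials
$C_n^{(\alpha,\gamma)}(x,k)$ of [5] arise when $\mu^*$ has a density
proportional to $|x|^\gamma(1-x^2)^{\alpha-1/2}$. Reversal is understood in the
sense of (\ref{rev2}).

\medskip

{\bf Theorem 4.1.}~~{\it Let $\gamma>-1$. Among the sieved random walk
polynomials of the first kind, exactly the systems $C_n^{(\alpha,\gamma)}(x,k)$,
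$\alpha>-1/2$, have the following property for all $m\ge1$: the $2mk$ atoms of
$\mu_{k(2m+1)-1}^R$ at which $T_k\neq0$ have a common mass, and each zero of
$T_k$ carries $\gamma+1$ times this mass.}

\medskip

{\bf Proof.}~~We verify the known description of sieving as the substitution
$\theta\mapsto k\theta$ (see Geronimo and Van Assche [8] and Ismail and
Li [10]). Put
$Z_n(\theta)=P_n(\cos\theta)+i\sin\theta\,Q_{n-1}(\cos\theta)$, and let a star
mark the corresponding objects for $\mu^*$. Then (\ref{sys}) reads
$$
Z_0=1,\qquad
Z_{n+1}=e^{i\theta}\bigl(q_{2n}\operatorname{Re}Z_n
+ip_{2n}\operatorname{Im}Z_n\bigr).
$$
A step with $p_{2n}=1/2$ is multiplication by $e^{i\theta}/2$. Grouping the
steps in blocks of $k$, we obtain $Z_{kn}(\theta)=2^{(1-k)n}Z_n^*(k\theta)$.
Since $T_k'=kU_{k-1}$, it follows that
$$
\frac{Q_{kn-1}(z)}{P_{kn}(z)}
=U_{k-1}(z)\frac{Q_{n-1}^*(T_k(z))}{P_n^*(T_k(z))}
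=\frac1k\int\frac{T_k'(z)}{T_k(z)-y}\,d(\mu^*)_{n-1}^R(y).
$$
So $\mu_{kn-1}^R$ is obtained by dividing the mass of each atom $y\in(-1,1)$
of $(\mu^*)_{n-1}^R$ equally among the $k$ solutions of $T_k(x)=y$. Taking
$n=2m+1$, we see that the stated property is (\ref{prop2}) for $\mu^*$, and
Theorem 3.1 applies.\bull

\bigskip

\begin{center}
REFERENCES
\end{center}

1. Al-Salam, W.A. and Chihara, T.S. (1972). Another characterization of the
classical orthogonal polynomials. {\it SIAM J. Math. Anal.} {\bf 3}, 65--70.

2. Ben Cheikh, Y. and Gaied, M. (2007). Characterization of the
Dunkl-classical symmetric orthogonal polynomials. {\it Appl. Math. Comput.}
{\bf 187}, 105--114.

3. Billingsley, P. (1995). {\it Probability and Measure}, 3rd ed. Wiley, New
York.

4. Chihara, T.S. (1978). {\it An Introduction to Orthogonal Polynomials}.
Gordon and Breach, New York.

5. Dette, H. (1996). Characterizations of generalized Hermite and sieved
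ultraspherical polynomials. {\it Trans. Amer. Math. Soc.} {\bf 348}, 691--711.
Statements and proofs are cited from the 1994 version, arXiv:math/9406221.

6. Dette, H. and Studden, W.J. (1992). On a new characterization of the
classical orthogonal polynomials. {\it J. Approx. Theory} {\bf 71}, 3--17.

7. Douak, K. (2024). The symmetric Dunkl-classical orthogonal polynomials
revisited. arXiv:2402.14132.

8. Geronimo, J.S. and Van Assche, W. (1988). Orthogonal polynomials on several
intervals via a polynomial mapping. {\it Trans. Amer. Math. Soc.} {\bf 308},
559--581.

9. Ghressi, A. and Kh\'eriji, L. (2008). A new characterization of the
generalized Hermite linear form. {\it Bull. Belg. Math. Soc. Simon Stevin}
{\bf 15}, 561--567.

10. Ismail, M.E.H. and Li, X. (1992). On sieved orthogonal polynomials IX:
Orthogonality on the unit circle. {\it Pacific J. Math.} {\bf 153}, 289--297.

11. Maroni, P. (1991). Une th\'eorie alg\'ebrique des polyn\^omes orthogonaux.
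Application aux polyn\^omes orthogonaux semi-classiques. In: {\it Orthogonal
Polynomials and their Applications} (C. Brezinski et al., Eds.), 95--130.
Baltzer, Basel.

12. Szeg\H{o}, G. (1975). {\it Orthogonal Polynomials}, 4th ed. Amer. Math.
Soc. Colloq. Publ. {\bf 23}, Providence, RI.

13. Vinet, L. and Zhedanov, A. (2004). A characterization of classical and
semiclassical orthogonal polynomials from their dual polynomials. {\it J.
Comput. Appl. Math.} {\bf 172}, 41--48.

14. Wall, H.S. (1948). {\it Analytic Theory of Continued Fractions}. Van
Nostrand, New York.

\end{document}
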